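\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\A{\mathcal{A}}
\newcommand\NN{\mathbb{N}}
\newcommand\UU{\mathcal{U}}
\newcommand\WW{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of Allaart's theorem on strongly univoque sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider expansions in a base $1<\beta<\alpha+1$ with digits $0,1,\dots,\alpha$. A theorem of Allaart says that numbers which are univoque but not strongly univoque exist precisely when $1$ has only one infinite expansion, or equivalently, when $\beta$ is a limit of univoque bases, and that there are then uncountably many of them. We give a short proof of the whole theorem, assuming only the classical description of greedy and quasi-greedy expansions. The required sequences are obtained by concatenating prefixes of the quasi-greedy expansion of $1$ and reflecting every second one. A single chain of inequalities shows that they are univoque.

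\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 37B10 (secondary)

\bigskip
{\it Key words and phrases}: Beta-expansion, univoque base, strongly univoque set, lexicographic order.
\end{abstract}

\section{Introduction and main result}

Expansions in noninteger bases go back to R\'enyi \cite{Renyi} and Parry \cite{Parry}, and the question of their uniqueness has been pursued since the work of Erd\H{o}s, Jo\'o and Komornik \cite{EJK} and others around 1990. Fix $\alpha\in\NN=\{1,2,\dots\}$ and a base $1<\beta<\alpha+1$, and let $\Omega:=\{0,1,\dots,\alpha\}^\NN$. A sequence $\omega=\omega_1\omega_2\cdots\in\Omega$ is an {\em expansion} of the number
\begin{equation*}
\Pi_\beta(\omega):=\sum_{j=1}^\infty \frac{\omega_j}{\beta^j}\in[0,1+\ell], \qquad\mbox{where}\quad \ell=\ell(\beta):=\frac{\alpha}{\beta-1}-1>0.
\end{equation*}
We write $\sigma$ for the left shift on $\Omega$. A bar over a word or sequence denotes its {\em reflection}, in which each digit $a$ is replaced by $\alpha-a$. Thus $\Pi_\beta(\bar\omega)=1+\ell-\Pi_\beta(\omega)$.

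Let $\UU_\beta$ consist of those $\omega\in\Omega$ for which the number $\Pi_\beta(\omega)$ satisfies $\ell<\Pi_\beta(\omega)<1$ and has no other expansion. A sequence $\omega\in\UU_\beta$ is {\em strongly univoque} if
\begin{equation*}
\limsup_{n\to\infty}\Pi_\beta(\sigma^n(\omega))<1 \qquad\mbox{and}\qquad \limsup_{n\to\infty}\Pi_\beta(\sigma^n(\bar\omega))<1.
\end{equation*}
Such sequences arise in the study of Bernoulli convolutions \cite{JSS} and of self-affine functions \cite{AllaartOkamoto}. Following \cite{Allaart}, we denote the set of them by $\widetilde{\UU}_\beta$, and put $\WW_\beta:=\UU_\beta\setminus\widetilde{\UU}_\beta$.

Sequences, and words of equal length, are ordered lexicographically. A sequence is {\em infinite} if it does not end in $0^\infty$. The largest infinite expansion of $1$ is called {\em quasi-greedy} and is denoted by $d=d(\beta)=d_1d_2\cdots$. Finally, $\A(\alpha)$ is the set of {\em univoque bases}, those $\beta\in(1,\alpha+1)$ in which $1$ has exactly one expansion. Our purpose is to give a simple proof of the main theorem of \cite{Allaart}.

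\begin{theorem}[\cite{Allaart}, Theorem 1.2] \label{thm:main}
Let $1<\beta<\alpha+1$ and $d=d(\beta)$. Each of the following conditions implies all the others:
\begin{enumerate}[(i)]
\item $\WW_\beta$ is nonempty;
\item $\WW_\beta$ is uncountable;
\item $\sigma^n(\bar d)<d$ for all $n\in\NN$;
\item $d$ is the only infinite expansion of $1$ in base $\beta$;
\item $\beta$ lies in the closure of $\A(\alpha)$.
\end{enumerate}
\end{theorem}

The heart of the theorem is (iii) $\Rightarrow$ (ii). Allaart proves it by concatenating words of the form $d_1\cdots d_{m-1}(d_m-1)$. The lengths $m$ come from one of two recursions, according as $\limsup\sigma^n(\bar d)$ is less than or equal to $d$, and each recursion has its own case analysis \cite[Theorems 3.3 and 3.4]{Allaart}. He quotes the equivalence of (iii), (iv) and (v) from Komornik and Loreti \cite{KL} and de Vries and Komornik \cite{dVK}; for general alphabets see \cite{dVKL1}.

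A second route is contained in earlier work of de Vries \cite[Corollary 2.4]{deVries}. For the digit set $\{0,\dots,\lceil\beta\rceil-1\}$, he showed that (v) holds exactly when uncountably many sequences are unique expansions in base $\beta$ but in no smaller base. Since $\widetilde{\UU}_\beta=\bigcup_{\gamma<\beta}\UU_\gamma$ (see \cite{AK}), this is essentially (ii) $\Leftrightarrow$ (v). His proof applies Baire's theorem on top of the structure theory of \cite{KL,dVK}, including the description of the closures of univoque sets. More recently, Allaart and Kong \cite{AK} determined the Hausdorff dimension of $\Pi_\beta(\WW_\beta)$ by a renormalization method.

We shall instead use the sequences
\begin{equation*}
d_1\cdots d_{m_1}\ \overline{d_1\cdots d_{m_2}}\ d_1\cdots d_{m_3}\ \overline{d_1\cdots d_{m_4}}\ \cdots,
\end{equation*}
where $m_1\leq m_2\leq\cdots$ are values of $m$ at which $d_1\cdots d_m\bar d$ reaches a new maximum. Membership of $\UU_\beta$ requires an upper and a lower bound on each shift. Because the blocks alternate, the lower bounds for one block follow from the upper bound for the next, and the verification reduces to the single line \eqref{eq:chain} below. There are no cases to distinguish and no digits to modify. The same sequences yield (iii) $\Rightarrow$ (v), so the results of \cite{KL,dVK,dVKL1} about univoque sets and bases need not be assumed either.

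Section \ref{sec:prelim} states the classical facts we rely on and derives three routine consequences. Section \ref{sec:proof} contains the construction, the proof of Theorem \ref{thm:main}, and a remark on the origins of the ingredients.

\section{Preliminaries} \label{sec:prelim}

With the product topology, $\Omega$ is compact and $\Pi_\beta(\omega)$ is jointly continuous in $\beta$ and $\omega$. A strict inequality between two sequences depends on finitely many digits, so strict inequalities survive small perturbations and weak ones pass to limits. Reflection reverses the order, while adding or deleting a common prefix preserves it. In particular, for a nonempty word $u$ and $\eta\in\Omega$, iteration gives
\begin{equation} \label{eq:iterate}
\eta\leq u\eta\ \Longrightarrow\ \eta\leq u^\infty, \qquad\qquad \eta\geq u\eta\ \Longrightarrow\ \eta\geq u^\infty.
\end{equation}
Call $r_n(\omega):=\Pi_\beta(\sigma^n(\omega))$, $n\geq 0$, the {\em remainders} of $\omega$. If two expansions $\omega$ and $\eta$ of the same number first differ in position $n$, then
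\begin{equation} \label{eq:jump}
r_n(\eta)-r_n(\omega)=\omega_n-\eta_n, \quad\mbox{a nonzero integer.}
\end{equation}

The only results we quote are the following basic ones, which go back to \cite{Renyi,Parry}. For the present setting see \cite{BK} or \cite[Section 2]{dVKL2}.

\begin{theorem} \label{thm:parry}
\begin{enumerate}[(a)]
\item Every $x\in(0,1+\ell]$ has an infinite expansion, and $0<r_n(d)\leq 1$ for all $n\geq 0$.
\item The map $\beta\mapsto d(\beta)$ is an increasing bijection from $(1,\alpha+1)$ onto the set of infinite sequences $c\neq\alpha^\infty$ such that $\sigma^n(c)\leq c$ for all $n\geq 0$.
\item A sequence $\omega\in\Omega$ satisfies $r_n(\omega)<1$ for all $n\geq 0$ if and only if $\sigma^n(\omega)<d$ for all $n\geq 0$.
\end{enumerate}
\end{theorem}

The rest of this section is also standard (cf.\ \cite{EJK,dVKL2}), but we supply the proofs.

\begin{lemma} \label{lem:smaller}
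Let $\omega$ be an expansion of $x$, where $x>\ell$ or $\omega_1>0$. If $r_n(\omega)>\ell$ for all $n\in\NN$, then $\omega$ is the smallest expansion of $x$. Otherwise $x$ has an infinite expansion smaller than $\omega$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:jump}, as no remainder exceeds $1+\ell$. For the second, take the least $n\in\NN$ with $r_n(\omega)\leq\ell$. If $\omega_n=0$, then $r_{n-1}(\omega)=r_n(\omega)/\beta\leq\ell$, which forces $n=1$ and contradicts the hypothesis. So $\omega_n>0$, and we may take $\omega_1\cdots\omega_{n-1}(\omega_n-1)$ followed by an infinite expansion of $1+r_n(\omega)$.
\end{proof}

An expansion $\omega$ is unique exactly when $\omega$ and $\bar\omega$ are both the smallest expansions of their values. Hence Lemma \ref{lem:smaller} and Theorem \ref{thm:parry}(c), applied to $\omega$ and $\bar\omega$, give the familiar criteria
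\begin{equation} \label{eq:U}
\begin{split}
\omega\in\UU_\beta\quad &\Longleftrightarrow\quad \ell<r_n(\omega)<1\ \mbox{ for all $n\geq 0$}\\
&\Longleftrightarrow\quad \bar d<\sigma^n(\omega)<d\ \mbox{ for all $n\geq 0$}.
\end{split}
\end{equation}

\begin{lemma} \label{lem:base}
If $c\in\Omega$ and $\bar c<\sigma^n(c)<c$ for all $n\in\NN$, then $c=d(\gamma)$ for some $\gamma\in\A(\alpha)$.
\end{lemma}

\begin{proof}
The inequalities show that $c$ is infinite and $c\neq\alpha^\infty$, so $c=d(\gamma)$ for some $\gamma\in(1,\alpha+1)$. By \eqref{eq:U}, applied to $\sigma(c)$ in base $\gamma$, the remainders $r_n(c)$, $n\in\NN$, in that base lie in $(\ell(\gamma),1)$. Adding a nonzero integer takes them out of $[0,1+\ell(\gamma)]$, so by \eqref{eq:jump} there is no other expansion of $1$.
\end{proof}

\begin{lemma} \label{lem:limit}
Suppose that $\beta_k\to\beta$, that $\Pi_{\beta_k}(\eta^{(k)})\to 1$, and that
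$\ell(\beta_k)\leq\Pi_{\beta_k}(\sigma^n(\eta^{(k)}))\leq 1$ for all $k,n\in\NN$. Then $\eta^{(k)}\to d$.
\end{lemma}

\begin{proof}
Any subsequential limit $\eta$ is an expansion of $1$ in base $\beta$ with all remainders in $(0,1]$, because $\ell>0$. The same holds for $d$, so $\eta=d$ by \eqref{eq:jump}. Since $\Omega$ is compact, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Write $v_n:=d_1\cdots d_n$, with $v_0$ the empty word. Condition (iii) says that $\bar d<\sigma^n(d)$ for all $n\in\NN$, and then also $\bar d<\sigma(d)\leq d$. It is therefore equivalent to
\begin{equation} \label{eq:below}
v_n\bar d<d \qquad\mbox{for all $n\geq 0$}.
\end{equation}

\begin{definition}
A number $m\in\NN$ is a {\em record} if $v_k\bar d<v_m\bar d$ for all $0\leq k<m$.
\end{definition}

Under \eqref{eq:below}, the sequences $v_n\bar d$ converge to $d$ while staying strictly below it. So none of them is the largest, and {\em there are infinitely many records}.

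\begin{lemma} \label{lem:square}
Assume \eqref{eq:below}. Then $v_m\overline{v_m}<v_{2m}$ for all $m\in\NN$.
\end{lemma}

\begin{proof}
Put $v:=v_m$. From $v\bar d<d$ we get $v\bar v\leq v_{2m}$. In case of equality, $d=v\bar v\,\sigma^{2m}(d)\leq v\bar v\,d$, so $d\leq(v\bar v)^\infty$ by \eqref{eq:iterate}. Reflecting this and prefixing $v$ gives $v\bar d\geq(v\bar v)^\infty\geq d$, contrary to \eqref{eq:below}.
\end{proof}

\begin{proposition} \label{prop:key}
Assume \eqref{eq:below}, and let $m_1\leq m_2\leq\cdots$ be records. Then
\begin{equation*}
\omega:=v_{m_1}\,\overline{v_{m_2}}\,v_{m_3}\,\overline{v_{m_4}}\cdots\in\UU_\beta.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\omega^{(j)}:=v_{m_j}\,\overline{v_{m_{j+1}}}\,v_{m_{j+2}}\cdots$. This sequence begins with $v_{m_j}\overline{v_{m_j}}$, so $\omega^{(j)}<d$ for every $j$ by Lemma \ref{lem:square}. Hence, for $0\leq k<m_j$,
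\begin{equation} \label{eq:chain}
v_k\bar d\ <\ v_{m_j}\bar d\ <\ v_{m_j}\overline{\omega^{(j+1)}}\ =\ \omega^{(j)}\ <\ d.
\end{equation}
Deleting the common prefix $v_k$ gives $\bar d<\sigma^k(\omega^{(j)})<\sigma^k(d)\leq d$. Every shift of $\omega$ is one of these sequences $\sigma^k(\omega^{(j)})$ or the reflection of one, so $\omega\in\UU_\beta$ by \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii) $\Rightarrow$ (ii): Fix an infinite set of records, each at least twice the preceding one. Every infinite subset $\{m_1<m_2<\cdots\}$ of it gives a sequence $\omega\in\UU_\beta$ by Proposition \ref{prop:key}. The shifts $\omega^{(1)},\omega^{(3)},\dots$ of $\omega$ converge to $d$, so their values tend to $1$, and $\omega\in\WW_\beta$. Suppose two subsets first differ in their $j$th elements, say $m_j<m_j'$. Then $\omega^{(j)}$ begins with $v_{m_j}\overline{v_{m_j}}$ for the first subset and with $v_{2m_j}$ for the second, so the two sequences $\omega$ differ by Lemma \ref{lem:square}. Thus $\WW_\beta$ has the cardinality of the continuum.

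\medskip
(ii) $\Rightarrow$ (i) is trivial.

\medskip
(i) $\Rightarrow$ (iii): Let $\omega\in\WW_\beta$. After reflecting $\omega$ if necessary, we can find shifts of $\omega$ whose values tend to $1$. By \eqref{eq:U} and Lemma \ref{lem:limit} (with $\beta_k=\beta$) they converge to $d$. Given $n\in\NN$, some shift $\eta$ of $\omega$ therefore begins with $v_n$, and \eqref{eq:U} yields $v_n\bar d<v_n\sigma^n(\eta)=\eta<d$.

\medskip
(iii) $\Leftrightarrow$ (iv): By Theorem \ref{thm:parry}(c), applied to $\sigma(\bar d)$, condition (iii) is equivalent to
\begin{equation} \label{eq:remainders}
r_n(d)>\ell \qquad\mbox{for all $n\in\NN$}.
\end{equation}
Now $d$ is the largest infinite expansion of $1$, and $d_1=\beta-r_1(d)>0$. So \eqref{eq:remainders} is equivalent to (iv) by Lemma \ref{lem:smaller}.

\medskip
(v) $\Rightarrow$ (iii): Let $\beta_k\in\A(\alpha)$ and $\beta_k\to\beta$. Each $\beta_k$ satisfies (iv), hence also (iii) and \eqref{eq:remainders}. By Lemma \ref{lem:limit}, $d(\beta_k)\to d$, so $\sigma^n(\bar d)\leq d$ for all $n\in\NN$. If equality held for some $n$, then $d=v_n\bar d$ would begin with $v_n\overline{v_n}$. So would $d(\beta_k)$ for large $k$, contradicting Lemma \ref{lem:square} in base $\beta_k$.

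\medskip
(iii) $\Rightarrow$ (v): We have $\bar d<\sigma^n(d)\leq d$ for all $n\in\NN$. If equality never holds, then $\beta\in\A(\alpha)$ by Lemma \ref{lem:base}. Otherwise, let $p\in\NN$ be least with $\sigma^p(d)=d$, so that $d=v_p^\infty$. For a record $m$, let $\eta$ be the largest of the finitely many shifts of $(v_m\overline{v_m})^\infty$. These shifts lie in $\UU_\beta$ by Proposition \ref{prop:key} and are permuted by reflection, so
\begin{equation*}
\bar\eta\leq\sigma^n(\eta)\leq\eta<d \qquad\mbox{for all $n\geq 0$}.
\end{equation*}
Put $c:=v_p\eta$. Since $\eta<v_p^\infty$, we have $\eta<c$ by \eqref{eq:iterate}, and also $c<v_pd=d$. It follows that
\begin{equation} \label{eq:c}
\bar c<\sigma^n(c)<c
\end{equation}
for all $n\geq p$. Now let $m\to\infty$ through the records. As $(v_m\overline{v_m})^\infty\leq\eta<c<d$, we get $c\to d$. The finitely many strict inequalities \eqref{eq:c} with $1\leq n<p$ hold with $d$ in place of $c$, so they hold for $c$ once $m$ is large. Then $c=d(\gamma_m)$ with $\gamma_m\in\A(\alpha)$, by Lemma \ref{lem:base}. For any $\beta'\in(1,\beta)$ we eventually have $d(\beta')<c<d$, that is, $\beta'<\gamma_m<\beta$. Hence $\gamma_m\to\beta$.
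\end{proof}

\begin{remark}
({\em a}) Since $\sigma^{m-k}(d)\leq d$, the number $m$ is a record if and only if $\overline{d_{k+1}\cdots d_m}<d_1\cdots d_{m-k}$ for $0\leq k<m$. That there are infinitely many such $m$ is due to Komornik and Loreti \cite[Lemma 4.1]{KL}, and the corresponding prefixes are called primitive in \cite{ABK}. Viewing these indices as records makes their existence immediate and supplies the first inequality of \eqref{eq:chain}. The plan of approximating a periodic $d$ by eventually periodic sequences in (iii) $\Rightarrow$ (v) also comes from \cite{KL}.

({\em b}) Lemma \ref{lem:square} is a form of a known fact about sequences that dominate their shifts and reflected shifts; cf.\ \cite{AC,KL}. Words of the form $v\bar v$ have long served as building blocks for unique expansions when $d$ is of Thue--Morse type; see \cite{GS} and \cite[Lemma 2.8]{Allaart}. The point of Proposition \ref{prop:key} is that one alternating pattern works for every base satisfying (iii).
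\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK} R. Alcaraz Barrera, S. Baker and D. Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions. {\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 3209--3258.

\bibitem{AllaartOkamoto} P. C. Allaart, The infinite derivatives of Okamoto's self-affine functions: an application of $\beta$-expansions. {\em J. Fractal Geom.} {\bf 3} (2016), 1--31.

\bibitem{Allaart} P. C. Allaart, On univoque and strongly univoque sets. {\em Adv. Math.} {\bf 308} (2017), 575--598; arXiv:1601.04680.

\bibitem{AK} P. Allaart and D. Kong, Relative bifurcation sets and the local dimension of univoque bases. {\em Ergodic Theory Dynam. Systems} {\bf 41} (2021), 2241--2273; arXiv:1809.00323.

\bibitem{AC} J.-P. Allouche and M. Cosnard, Non-integer bases, iteration of continuous real maps, and an arithmetic self-similar set. {\em Acta Math. Hungar.} {\bf 91} (2001), 325--332.

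\bibitem{BK} C. Baiocchi and V. Komornik, Greedy and quasi-greedy expansions in non-integer bases. arXiv:0710.3001.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o and V. Komornik, Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems. {\em Bull. Soc. Math. France} {\bf 118} (1990), 377--390.

\bibitem{GS} P. Glendinning and N. Sidorov, Unique representations of real numbers in non-integer bases. {\em Math. Res. Lett.} {\bf 8} (2001), 535--543.

\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak, Multifractal structure of Bernoulli convolutions. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 151} (2011), 521--539.

\bibitem{KL} V. Komornik and P. Loreti, On the topological structure of univoque sets. {\em J. Number Theory} {\bf 122} (2007), 157--183.

\bibitem{Parry} W. Parry, On the $\beta$-expansions of real numbers. {\em Acta Math. Acad. Sci. Hungar.} {\bf 11} (1960), 401--416.

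\bibitem{Renyi} A. R\'enyi, Representations for real numbers and their ergodic properties. {\em Acta Math. Acad. Sci. Hungar.} {\bf 8} (1957), 477--493.

\bibitem{deVries} M. de Vries, On the number of unique expansions in non-integer bases. {\em Topology Appl.} {\bf 156} (2009), 652--657; arXiv:0805.2047.

\bibitem{dVK} M. de Vries and V. Komornik, Unique expansions of real numbers. {\em Adv. Math.} {\bf 221} (2009), 390--427.

\bibitem{dVKL1} M. de Vries, V. Komornik and P. Loreti, Topology of the set of univoque bases. {\em Topology Appl.} {\bf 205} (2016), 117--137.

\bibitem{dVKL2} M. de Vries, V. Komornik and P. Loreti, Topology of univoque sets in real base expansions. {\em Topology Appl.} {\bf 312} (2022), 108085; arXiv:2109.01460.

\end{thebibliography}

\end{document}
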